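\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\AGf}{\ensuremath{\mathcal{A}}}

\begin{document}
\title{Lattice animals: subexponential enumeration and a bound on the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a transfer matrix algorithm which counts the site animals of size $n$
on the square lattice in time $O(2^{10\sqrt n})$. It also counts lattice trees
and yields the radius of gyration of both families. A variant runs in time
$2^{O(\sqrt n)}$ with polynomial memory, and applies to self-avoiding walks
and polygons as well. We then prove that the animal generating function
diverges no faster than $(1-\lambda u)^{-10/21}$, where $\lambda$ is the growth
constant. The critical exponent therefore satisfies $\tau\geq 11/21$, which
improves on Madras's bound $\tau\geq 1/2$.
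\end{abstract}

{\bf KEY WORDS:} Polyominoes; Exact enumeration; Subexponential algorithms;
Critical exponents

\section{Introduction}

A site animal, or polyomino, is a finite non-empty subset of $\mathbb{Z}^2$
which is connected through nearest neighbour bonds. It is a lattice tree if
these bonds form no circuit. No formula is known for the number of either, and
much of what is believed about them rests on exact enumeration.

Redelmeier \cite{Redelmeier} reached size 24 by generating the animals one by
one. Conway \cite{Conway} introduced a transfer matrix algorithm, and Jensen
\cite{Jensen} added a pruning of configurations which gave 46 terms, and later
56 \cite{Jensen03}. Jensen estimated the time and memory needed for size $n$
to be $a^{n/2}$, with $a$ slightly above 2, and described exponential memory as
the cost of beating direct enumeration. Working on a rotated lattice, Barequet
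and Ben-Shachar \cite{BB} reached size 70, and Shirakawa, Kase and Uehara
\cite{SKU} have reached 72. All these transfer matrix calculations move a line
across a box whose side is proportional to $n$.

The best asymptotic bounds we know of come from related problems. Zbarsky
\cite{Zbarsky} counted self-avoiding walks and polygons in time
$\exp(O(\sqrt{n\log n}))$, by inclusion--exclusion over sparsely occupied
columns, and suggested that the idea extends to other sparse objects. Nederlof
\cite{Nederlof} counted connected patterns of bounded degree in planar graphs,
with an exponent $\sqrt n$ times logarithmic factors. A recent preprint
\cite{Ising} obtains subexponential time and small working space for
high-temperature Ising series. Its techniques may overlap with those of
Section~\ref{sec:enum}, but it treats a different series and notes that its
bounds give no improvement for walks.

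We write $a_n$ and $t_n$ for the numbers of animals and trees with $n$ sites,
up to translation, and $\AGf(u)=\sum_{n\geq1}a_nu^n$. Concatenation shows that
$\lambda=\lim a_n^{1/n}$ exists and that $a_n\leq\lambda^n$ \cite{Klarner}.
It is expected that
\begin{equation}\label{eq:growth}
a_n=\lambda^n n^{-\tau+o(1)}
\end{equation}
with $\tau=1$ \cite{PS}, and the series of \cite{Jensen} strongly support the
corresponding logarithmic divergence of $\AGf$. The value $\tau=1$ is a theorem
for certain continuum models \cite{BI}. For lattice animals the best rigorous
result known to us is the bound $a_n=O(\lambda^nn^{-1/2})$ of Madras
\cite{Madras}, from 1995. We improve both the algorithm and the exponent.

\begin{theorem}\label{thm:alg}
The numbers $a_n$ and $t_n$, and the mean-square radii of gyration of animals
and trees of size $n$, can be calculated exactly by deterministic algorithms
\begin{enumerate}
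\item[(i)] in time $O(2^{10\sqrt n})$;
\item[(ii)] in time $2^{O(\sqrt n)}$ and memory polynomial in $n$.
\end{enumerate}
Part (ii) also holds for the numbers of self-avoiding walks and polygons of
length $n$ on the square lattice.
\end{theorem}

\begin{theorem}\label{thm:exp}
There is a constant $K$ such that, for all $N\geq1$,
\[
\sum_{n\leq N}a_n\lambda^{-n}\leq K N^{10/21}.
\]
Hence $\AGf(u)=O((1-\lambda u)^{-10/21})$ as $u\uparrow1/\lambda$, and if
(\ref{eq:growth}) holds then $\tau\geq11/21$.
\end{theorem}

Section~\ref{sec:enum} describes the algorithms and proves
Theorem~\ref{thm:alg}. Section~\ref{sec:analysis}, which can be read
independently, proves Theorem~\ref{thm:exp}.

\section{Enumeration of animals and trees \label{sec:enum}}

We keep the method of \cite{Conway,Jensen}, in which sites are added one at a
time and partial animals are grouped by their signature on a boundary. We
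change the position of the animal, the order of the sites and the pruning rule.
Shifting a grid so that its lines meet few sites is a familiar device
\cite{Baker,Arora,Zbarsky}. Here we make the lines sparse on all scales at
once, which removes the logarithm from the exponent.

Fix $n$. Let $k$ be the power of two with $\frac32\sqrt n\leq k<3\sqrt n$, and
put $k_i=4^ik$. Let $I\geq 0$ be the least index with $k_I>n$, and write
$L=k_I=2^J$. Then $n<L\leq4n$.

\subsection{Positioning the animal}

For a finite set $A\subset\mathbb{Z}^2$ let $X_j$ be the number of its sites
whose $x$-coordinate is divisible by $2^j$. Define $Y_j$ likewise, so that
$X_0=Y_0=|A|$. We call $A$ {\em sparse} if
\begin{equation}\label{eq:sparse}
X_j\leq n/2^j \quad\mbox{and}\quad Y_j\leq n/2^j \qquad (0\leq j\leq J).
\end{equation}
Subsets of sparse sets are sparse. Let $\chi(p,q)$ be $1$, $\frac12$ or $0$
according as $2p<q$, $2p=q$ or $2p>q$, and put
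\[
\omega(A)=\prod_{j=1}^J\chi(X_j,X_{j-1})\,\chi(Y_j,Y_{j-1}).
\]
If $|A|=n$ and $\omega(A)\neq0$, then $A$ is sparse.

\begin{lemma}\label{lem:weight}
For every animal of size $n$, the sum of $\omega$ over its translates
contained in $\{1,\ldots,L-1\}^2$ equals $1$.
\end{lemma}

\begin{proof}
Shift the animal horizontally by $\xi$. The product of the first $j$ factors
$\chi(X_i,X_{i-1})$ depends only on $\xi$ modulo $2^j$. A residue modulo
$2^{j-1}$ has two lifts modulo $2^j$. Their values of $X_j$ add up to
$X_{j-1}$, so their values of $\chi(X_j,X_{j-1})$ add up to 1. By induction on
$j$, and by the same argument for vertical shifts, the sum of $\omega$ over all
shifts modulo $L$ is 1.

If $\omega\neq0$ then $X_J=Y_J=0$, since $L>n$. Being connected, the shifted
animal then lies strictly inside one square of the grid of spacing $L$. So
exactly one of its translates by $L\mathbb{Z}^2$ lies in $\{1,\ldots,L-1\}^2$.
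\end{proof}

Thus $a_n$ is the total weight $\omega$ of the sparse animals of size $n$ in a
single box. From now on all sites outside $\{1,\ldots,L-1\}^2$ are kept empty.

\subsection{Transfer matrix algorithm}

\subsubsection{The order of the sites}

A {\em block of level $i$} is a set of sites
$(pw,(p+1)w]\times(qh,(q+1)h]$ with $p,q\in\mathbb{Z}$. Here
$(w,h)=(k_i,k_{i+1})$ for even $i$, and $(w,h)=(k_{i+1},k_i)$ for odd $i$. A
block of level $i+1$ consists of 16 blocks of level $i$, side by side if $i$ is
even and one above another if $i$ is odd. We visit these from left to right or
from bottom to top, finishing each before starting the next. A block of level 0
is visited row by row from the bottom, each row from left to right.

We apply this order to the block $\Lambda$ of level $I$ containing $(1,1)$,
which has $4L^2=O(n^2)$ sites. Let $D$ be the set of sites visited at some
stage. Every site comes after its left and lower neighbours in $\Lambda$, so
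$D$ is closed under moving left or down within $\Lambda$. The {\em boundary}
consists of the sites of $D$ with a neighbour in $\Lambda\setminus D$.

\subsubsection{Signatures and updating rules}

The {\em signature} of a set $A\subset D$ records
\begin{itemize}
\item the boundary sites occupied by $A$, and their partition into classes
connected within $A$;
\item the counters $X_j,Y_j$ for $0\leq j\leq J$, and the number $c$ of
components of $A$ containing no boundary site.
\end{itemize}
We store the number of sets with each signature, starting from the empty set.
Each new site is either empty or occupied. If it is occupied, we merge it with
the classes of its occupied neighbours in $D$, all of which are boundary sites,
and update $X_j$ and $Y_j$. In both cases we then delete the sites which are
not on the new boundary, and add 1 to $c$ for each class that disappears. The
new signature depends only on the old one and on the state of the new site. We
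discard it if it violates (\ref{eq:sparse}).

At the end the boundary is empty, and every sparse set has been counted once.
The weight $\omega$ is a function of the counters. By Lemma~\ref{lem:weight},
$a_n$ is the sum of $\omega$ times the stored number, over the signatures with
$X_0=n$ and $c=1$.

\subsubsection{Computational complexity}

\begin{lemma}\label{lem:boundary}
At each stage the boundary is contained in $E\cup E_0\cup\cdots\cup E_{I-1}$,
where $E\subset D$ consists of at most two horizontal segments with at most $k$
sites in all, $|E_i|\leq4k_i$, and a sparse set has at most $n/k_i$ sites in
$E_i$. If the boundary sites are ordered by $x-y$, the partition in any
signature is non-crossing.
\end{lemma}

\begin{proof}
Let $B_0\subset\cdots\subset B_I$ be the blocks containing the next site to be
visited. Let $v\in D$ have an unvisited neighbour $v'\in\Lambda$, which must
lie above it or to its right. Each block is visited without interruption, so
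the smallest block containing $v$ and $v'$ is one of the $B_i$.

If this block is $B_0$, then $v$ is the highest visited site in its column of
$B_0$. We let $E$ be the set of these highest sites. If the block is $B_{i+1}$,
we put $v$ in $E_i$. For even $i$, the site $v$ is then in the last column of a
block of level $i$, so $k_i$ divides its $x$-coordinate. It is also the
rightmost visited site of its row, and $B_{i+1}$ has $4k_i$ rows. This and
(\ref{eq:sparse}) give both bounds on $E_i$. For odd $i$, exchange rows and
columns.

If $(x,y)$ is a boundary site, then $(x+t,y+t)\notin D$ for all $t\geq1$. So
the rays leaving the boundary sites in the direction $(1,1)$ are disjoint, and
they meet no other site or bond of $D$. Take boundary sites $v_1<v_2<v_3<v_4$.
A path in $D$ from $v_1$ to $v_3$, together with the rays at its ends,
separates the ray of $v_2$ from that of $v_4$. It therefore meets every path in
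$D$ from $v_2$ to $v_4$.
\end{proof}

A non-crossing partition is determined by labelling each element as isolated,
first, intermediate or last in its class \cite{Conway}. So there are at most
$4^m$ such partitions of $m$ elements. Consecutive occupied sites of $E$ are
connected, so each run of them needs only one representative. A segment of
$\ell$ sites has $\binom{\ell+1}{2r}$ patterns with $r$ runs, and
$\sum_r\binom{\ell+1}{2r}4^r\leq3^{\ell+1}$. Hence $E$ contributes a factor of
at most $3^{k+2}$ to the number of signatures.

For the sets $E_i$ we use
\begin{equation}\label{eq:binom}
\sum_{j\leq m}\binom{\ell}{j}4^j\leq(4e\ell/m)^m \qquad (0<m\leq4\ell),
\end{equation}
which follows on bounding the sum by $t^{-m}(1+4t)^\ell$ with $t=m/(4\ell)$.
Apart from the counters, the number of signatures is therefore at most
\[
3^{k+2}\prod_{i\geq0}\bigl(16ek_i^2/n\bigr)^{n/k_i}=9\cdot2^{f(\kappa)\sqrt n},
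\]
where $\kappa=k/\sqrt n\in[\frac32,3)$ and
\begin{align*}
f(\kappa)&=\kappa\log_23+\frac1\kappa\sum_{i\geq0}4^{-i}
   \bigl(\log_2(16e\kappa^2)+4i\bigr)\\
 &\leq1.585\kappa+\frac{9.04}{\kappa}+\frac83\,\frac{\log_2\kappa}{\kappa}.
\end{align*}
The sum of the first two terms is convex, and is below $8.41$ at both ends of
the interval. The last term is at most $\frac83e^{-1}\log_2e<1.42$. So
$f(\kappa)<9.83$.

The counters take $n^{O(\log n)}$ values. There are $O(n^2)$ steps, the stored
numbers have $O(n^2)$ bits, and equal signatures can be collected by sorting.
The total time is $2^{9.83\sqrt n}\,n^{O(\log n)}=O(2^{10\sqrt n})$.

\subsection{Calculation with polynomial memory}\label{sec:space}

Cut the closed square $[0,L]^2$ in half vertically, then cut each half
horizontally, and continue alternately for $2J$ generations, down to unit
squares. The two halves of a rectangle share their common side. Define the
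signature of a set in a rectangle $R$ as before, with the perimeter of $R$ as
the boundary. By planarity its partition is non-crossing.

If the shorter side of $R$ has length $2^j$, its perimeter has at most
$6\cdot2^j$ sites. They lie on lines whose coordinates are divisible by $2^j$,
so a sparse set occupies at most $2n/2^j$ of them. Call a formal signature a
{\em candidate} if it obeys this bound and (\ref{eq:sparse}), has $c\leq n$,
and has a non-crossing partition. The candidates can be listed one at a time in
polynomial memory. By (\ref{eq:binom}) their number is at most
\[
M_j=n^{O(\log n)}\times
\begin{cases}
5^{6\cdot2^j}, & 4^j<n,\\
(12e\,4^j/n)^{2n/2^j}, & 4^j\geq n.
\end{cases}
\]
The logarithms of the second factor are $O(\sqrt n)$ near $2^j=\sqrt n$ and
decay geometrically on both sides. Hence
$\sum_{j\leq J}\log M_j=O(\sqrt n+\log^3n)=O(\sqrt n)$.

A set in $R$ is the same thing as a pair of sets in its halves which agree on
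the common side. Its signature is determined by theirs. We join the two
partitions, add the counters, subtract the contribution of the common side to
$X_j$ and $Y_j$, and increase $c$ by the number of joined classes which miss
the perimeter of $R$. If the set is sparse, both halves have candidate
signatures.

To count the sets in $R$ with a given candidate signature, we run through the
pairs of candidates for the halves which combine to give it. For each pair we
calculate the two counts recursively and add their product to a running total.
Unit squares are treated directly, and no tables are kept. The recursion has
depth $2J$, so the memory is polynomial. The time is at most
$n^{O(1)}\prod_j(2M_j^2)^2=2^{O(\sqrt n)}$. Summing with weight $\omega$ over
the $n^{O(\log n)}$ signatures of $[0,L]^2$ with $X_0=n$ and $c=1$ gives $a_n$.

\subsection{Trees, radius of gyration, walks and polygons}

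For trees we add a counter $b$ for the number of bonds, and keep only $b=n-1$
at the end. The radius of gyration $R_g$ of $n$ sites satisfies
\[
n^2R_g^2=n\sum(x^2+y^2)-\Bigl(\sum x\Bigr)^2-\Bigl(\sum y\Bigr)^2 .
\]
It is invariant under translation, so Lemma~\ref{lem:weight} applies, and we
need only carry the three sums as further counters. All these counters are
updated in the same way as $X_j$ and have polynomial range. Neither complexity
bound changes.

For walks and polygons we choose the bonds as well as the sites in
Section~\ref{sec:space}, and connect sites only through chosen bonds. Each bond
is assigned to the unit square above it or to its right. The signature also
records the degree of each occupied perimeter site, and degrees above 2 are
rejected. This costs a factor 3 per occupied perimeter site, so the time
remains $2^{O(\sqrt n)}$. A connected graph counted in this way is a polygon if
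$b=n$. If $b=n-1\geq1$ it is a path, which gives two walks of $n-1$ steps. This
completes the proof of Theorem~\ref{thm:alg}.

\section{Analysis of the generating function \label{sec:analysis}}

In this section animals are taken up to translation, and $H(C)$ is the number
of rows of the animal $C$. Put $u_c=1/\lambda$ and $\beta=10/11$. Our main task
is to prove that
\begin{equation}\label{eq:height}
S(u)=\sum_Cu^{|C|}H(C)^{-\beta}\quad\mbox{is finite at }u=u_c .
\end{equation}
Vertical concatenation alone gives this for exponents greater than 1. To get
below 1 we compare it with horizontal concatenation. If $S(u_c)$ were infinite,
animals would typically be stacks of pieces much shorter than the whole. But
two animals placed side by side often share many rows, and these rows must lie
in a single piece.

The use of irreducible pieces goes back to Rands and Welsh \cite{RW}.
Duminil-Copin and Hammond \cite{DCH} played a renewal structure against lattice
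symmetries, by a different argument, to show that self-avoiding walk is
sub-ballistic.

Until (\ref{eq:height}) is proved we take $u_c/2\leq u<u_c$, so that all sums
converge. The constants $K_1,K_2$ do not depend on $u$.

\subsection{Vertical concatenation}

Call the line between two consecutive rows of an animal a {\em cut} if the
rightmost site of the lower row is directly below the leftmost site of the
upper row. Exactly one bond crosses a cut, so both sides are animals. Splitting
at all cuts is a bijection between animals and non-empty sequences of
{\em irreducible} animals, that is, animals without cuts. Let $H_1,H_2,\ldots$
be the heights of the pieces of $C$, and put
\[
T(u)=\sum_Cu^{|C|}H(C)^{-\beta-2}\sum_iH_i^2 .
\]

\begin{lemma}\label{lem:upper}
$\displaystyle T(u)\leq\frac{1-\beta}{1+\beta}\,S(u)+K_1=\frac1{21}\,S(u)+K_1$.
\end{lemma}

\begin{proof}
For $s\geq0$ let $P(s)$ be the sum of $u^{|C|}e^{-sH(C)}$ over irreducible
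animals. Then
\[
Z(s):=1+\sum_Cu^{|C|}e^{-sH(C)}=\frac1{1-P(s)} .
\]
Since $Z(0)$ is finite, $P(0)<1$. Hence $P(s)\leq e^{-s}$ and
$Z(s)-1\leq(e^s-1)^{-1}$. Marking one piece gives
\[
\sum_Cu^{|C|}e^{-sH(C)}\sum_iH_i^2=Z^2P''=Z''-2Z'^2/Z .
\]
Multiply by $s^{\beta+1}$ and integrate over $s>0$ to get
\begin{equation}\label{eq:mellin}
\Gamma(\beta+2)\,T=\Gamma(\beta+2)\,S-2\int_0^\infty s^{\beta+1}\frac{Z'^2}{Z}\,ds .
\end{equation}
From $(sZ'+\beta Z)^2\geq0$ we have $s^2Z'^2/Z\geq-2\beta sZ'-\beta^2Z$.
Restricting the integral in (\ref{eq:mellin}) to $s\leq1$ and integrating by
parts, we see that it is at least
\[
\beta^2\int_0^1s^{\beta-1}Z\,ds-2\beta Z(1).
\]
Now $\int_0^\infty s^{\beta-1}(Z-1)\,ds=\Gamma(\beta)S$, and the bound on $Z-1$
controls $Z(1)$ and the range $s\geq1$ uniformly in $u$. So the integral in
(\ref{eq:mellin}) is at least $\beta^2\Gamma(\beta)S-O(1)$. The lemma follows
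from $\Gamma(\beta+2)=\beta(\beta+1)\Gamma(\beta)$.
\end{proof}

\subsection{Overlap of two intervals}

Let $a=(a_+,a_-)$ and $b=(b_+,b_-)$ be points of $[\frac12,\infty)^2$. The
union and the intersection of the intervals $[-a_-,a_+]$ and $[-b_-,b_+]$ have
lengths
\[
U=\max(a_+,b_+)+\max(a_-,b_-),\qquad V=\min(a_+,b_+)+\min(a_-,b_-).
\]

\begin{lemma}\label{lem:overlap}
For every finite measure $\mu$ on $[\frac12,\infty)^2$,
\[
\iint V^2U^{-\beta-2}\,d\mu(a)\,d\mu(b)\geq
\frac{31}{120}\,\frac{\beta}{\beta+4}\iint U^{-\beta}\,d\mu(a)\,d\mu(b).
\]
\end{lemma}

\begin{proof}
Put $h=a_++a_-$ and $p=a_+/h$, and define $h'$ and $p'$ likewise from $b$. Let
$d=|p-p'|$, $h_<=\min(h,h')$ and $h_>=\max(h,h')$. Then $V\geq h_<(1-d)$, and
$U=h+h'-V$ lies between $h_>$ and $h_>(1+d)$. As $\beta\leq1$,
\begin{equation}\label{eq:pointwise}
V^2U^{-\beta-2}\geq\phi(d)\,h_<^2h_>^{-\beta-2},\qquad
\phi(d)=\frac{(1-d)^2}{(1+d)^3}.
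\end{equation}

We first average out the factor $\phi$. Let $\sigma$ be a finite measure on
$[0,1]$ of mass $|\sigma|$, and let $0<\ell\leq1$. The Cauchy--Schwarz
inequality gives
\[
\iint(\ell-|p-p'|)_+\,d\sigma\,d\sigma
=\int_0^{1+\ell}\sigma([x-\ell,x])^2\,dx\geq\frac{\ell^2}{1+\ell}\,|\sigma|^2 .
\]
The function $\phi$ is convex on $[0,1]$, being a product of non-negative
decreasing convex functions, and $\phi(1)=\phi'(1)=0$. So
$\phi(d)=\int_0^1(\ell-d)_+\phi''(\ell)\,d\ell$ with $\phi''\geq0$. Two
integrations by parts give
\[
\int_0^1\frac{\ell^2}{1+\ell}\,\phi''(\ell)\,d\ell
=2\int_0^1\frac{(1-\ell)^2}{(1+\ell)^6}\,d\ell=\frac{31}{120}.
\]
Therefore
\begin{equation}\label{eq:energy}
\iint\phi(|p-p'|)\,d\sigma\,d\sigma\geq\frac{31}{120}\,|\sigma|^2 .
\end{equation}

For $i,j\in\{0,2\}$ put $F_i(r)=\int_{h\leq r}h^i\,d\mu$ and
\begin{equation}\label{eq:Q}
Q_{ij}=\iint\frac{h^ih'^j}{h_>^{\beta+i+j}}\,d\mu\,d\mu
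=(\beta+i+j)\int_0^\infty\frac{F_i(r)F_j(r)}{r^{\beta+i+j+1}}\,dr .
\end{equation}
In (\ref{eq:pointwise}) write
$h_<^2h_>^{-\beta-2}=(\beta+4)h^2h'^2\int_{h_>}^\infty r^{-\beta-5}\,dr$. For
each $r$ apply (\ref{eq:energy}) to the distribution of $p$ under the measure
$h^2\,{\bf 1}(h\leq r)\,d\mu$. This shows that the left side in the lemma is at
least $\frac{31}{120}Q_{22}$. The integral on the right side is at most
$Q_{00}$.

It remains to prove the Hardy-type inequality
$Q_{22}\geq\beta Q_{00}/(\beta+4)$. Since $h^2+h'^2=h_<^2+h_>^2$, we have
$2Q_{20}=Q_{00}+Q_{22}$. The Cauchy--Schwarz inequality in (\ref{eq:Q}) then
gives
\[
\frac{(Q_{00}+Q_{22})^2}{4(\beta+2)^2}\leq\frac{Q_{00}Q_{22}}{\beta(\beta+4)} .
\]
For $\mu\neq0$ and $\zeta=Q_{22}/Q_{00}$ this reads
$((\beta+4)\zeta-\beta)(\beta\zeta-\beta-4)\leq0$. Hence
$\zeta\geq\beta/(\beta+4)$.
\end{proof}

For $\beta=10/11$ the constant in Lemma~\ref{lem:overlap} is $31/648$. This is
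larger than the constant $1/21=31/651$ in Lemma~\ref{lem:upper}.

\subsection{Horizontal concatenation}

\begin{lemma}\label{lem:lower}
$\displaystyle T(u)\geq\frac{31}{648}\cdot\frac{499}{500}\,S(u)-K_2$.
\end{lemma}

\begin{proof}
Call a site a {\em joint} if it is alone in its column and is level with the
top site of each non-empty adjacent column. Let $m(C)$ be one more than the
number of joints of $C$, with $m(\emptyset)=1$.

Let each of $A$ and $B$ be an animal or empty. Form $A*B$ from a new site at
the origin, a copy of $A$ with the top site of its last column at $(-1,0)$, and
a copy of $B$ with the top site of its first column at $(1,0)$. The joints of
$A*B$ are the new site and the joints of $A$ and $B$, so $m(A*B)=m(A)+m(B)$.
Conversely, deleting a joint leaves an animal or the empty set on each side.
Thus an animal $C$ equals $A*B$ for exactly $m(C)-1$ pairs $(A,B)$.

Let $W_m$ be the sum of $u^{|C|+1}$ over all $C$ with $m(C)=m$, the empty set
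included. Splitting at the leftmost joint gives $W_m=W_1^m$. Since $\sum_mW_m$
is finite, $W_m<1$ for every $m$. It follows that
\begin{equation}\label{eq:fewjoints}
\sum_C\frac{u^{|C|}H(C)^{-\beta}}{m(C)}\leq\frac{S}{500}+\frac{500}{u}.
\end{equation}

In $A*B$, let $a_+-\frac12$ and $a_--\frac12$ be the numbers of rows of $A$
above and below the row $y=0$. Define $b_\pm$ likewise from $B$. Then
$U=H(A*B)$. If $A$ and $B$ are non-empty they share $V$ consecutive rows. The
line between two of these rows is crossed by a bond of $A$ and by a bond of
$B$, so it is not a cut. Hence some irreducible piece of $A*B$ has height at
least $V$. This is also true when $A$ or $B$ is empty, since then $V=1$. In all
cases $\sum_iH_i^2\geq V^2$.

Fix $0<q<1$, and give $A$ the weight $q^{m(A)}u^{|A|}$, and $B$ likewise.
Reflection in a vertical line preserves this weight and exchanges the
definitions of $a$ and $b$. So $a$ and $b$ are distributed according to the
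same finite measure, and Lemma~\ref{lem:overlap} gives
\[
\sum_C(m-1)\,q^{m}u^{|C|}H^{-\beta-2}\sum_iH_i^2\geq
\frac{31}{648}\sum_C(m-1)\,q^{m}u^{|C|}H^{-\beta},
\]
where $m=m(C)$ and $H=H(C)$. Integrating against $dq/q$ over $(0,1)$ replaces
$(m-1)q^m$ by $1-1/m$. The left side is then at most $T$, and
(\ref{eq:fewjoints}) bounds the right side from below as required.
\end{proof}

Since $\frac{499}{500}>\frac{648}{651}$, Lemmas~\ref{lem:upper} and
\ref{lem:lower} bound $S(u)$ uniformly for $u_c/2\leq u<u_c$. Monotone
convergence now gives (\ref{eq:height}).

\subsection{The bound on the exponent}

Animals of small height are controlled by (\ref{eq:height}). For tall animals
we use the joining argument of Madras \cite{Madras}, in the following form.

Let $r\geq1$, and let $g_n$ be the number of animals of size $n$ with more than
$r$ rows. Take an ordered pair $A,B$ of them. There are $H(A)+H(B)-1\geq r$
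vertical displacements of $B$ for which the two share a row. For each of these,
slide $B$ in from the far right until its lattice distance from $A$ first
equals 2. Then add a site adjacent to both, chosen by any fixed rule.

The result is an animal of size $2n+1$ in which deleting the added site leaves
two components of size $n$. No other site has this property, since deleting any
other site leaves a component of size at least $n+1$. So the result determines
the two animals and their displacement up to order, and
\begin{equation}\label{eq:join}
r\,g_n^2\leq2a_{2n+1}.
\end{equation}

Put $G(N)=\sum_{n\leq N}a_n\lambda^{-n}$. The animals with at most $r$ rows
contribute at most $S(u_c)r^\beta$ to $G(N)$. For the others we use
(\ref{eq:join}) and the Cauchy--Schwarz inequality, and obtain
\[
G(N)\leq S(u_c)\,r^\beta+\bigl(2\lambda N\,G(3N)/r\bigr)^{1/2}.
\]
Choose $r=N^{11/21}$, so that $r^\beta=N/r=N^{10/21}$. Then
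$y(N)=N^{-10/21}G(N)$ satisfies
\[
y(N)\leq S(u_c)+\bigl(6\lambda\,y(3N)\bigr)^{1/2}
\leq S(u_c)+6\lambda+\tfrac14\,y(3N).
\]
Since $a_n\leq\lambda^n$ we have $y(N)\leq N$, so $4^{-j}y(3^jN)\to0$ as
$j\to\infty$. Iteration therefore gives $y(N)\leq\frac43(S(u_c)+6\lambda)$,
which is the first claim of Theorem~\ref{thm:exp}. The bound on $\AGf$ follows
from $\AGf(u)=(1-\lambda u)\sum_NG(N)(\lambda u)^N$. If (\ref{eq:growth}) holds
with $\tau<1$, then $G(N)=N^{1-\tau+o(1)}$, so $\tau\geq11/21$. This completes
the proof.

Without assuming (\ref{eq:growth}), the theorem shows that for each
$0<\varepsilon<11/21$,
\[
a_n\leq\lambda^nn^{-11/21+\varepsilon}
\]
for all but $O(N^{1-\varepsilon})$ of the integers $n\leq N$. Indeed, each
exception contributes at least $N^{-11/21+\varepsilon}$ to $G(N)$. Unlike the
bound of Madras, this inequality is not proved for every $n$.

\section{Conclusion}

We have shown that animals and trees of size $n$ on the square lattice can be
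counted in time $O(2^{10\sqrt n})$, and that time $2^{O(\sqrt n)}$ is possible
without exponential memory. The second result also lowers the bound
$\exp(O(\sqrt{n\log n}))$ for self-avoiding walks and polygons. These gains are
asymptotic. The quantity $2^{10\sqrt n}$ falls below $2^{n/2}$ only for
$n>400$, the algorithms have not been implemented, and we report no new terms.
By comparing vertical and horizontal concatenation we have also proved that the
animal generating function diverges with exponent at most $10/21$, where the
previous bound was $1/2$. The logarithmic divergence indicated by the series
remains unproved.

\begin{thebibliography}{99}
\bibitem{Arora} S. Arora, Polynomial time approximation schemes for Euclidean
traveling salesman and other geometric problems, J. ACM {\bf 45}, 753 (1998).
\bibitem{Baker} B. S. Baker, Approximation algorithms for NP-complete problems
on planar graphs, J. ACM {\bf 41}, 153 (1994).
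\bibitem{BB} G. Barequet and G. Ben-Shachar, Counting polyominoes, revisited,
Algorithmica {\bf 88}, 51 (2026); corrigendum and addendum, arXiv:2610.10632.
\bibitem{BI} D. C. Brydges and J. Z. Imbrie, Branched polymers and dimensional
reduction, Ann. Math. {\bf 158}, 1019 (2003).
\bibitem{Ising} Computing high-temperature series for Ising models in
subexponential bit time and sublinear working space, arXiv:2612.46429.
\bibitem{Conway} A. R. Conway, Enumerating 2D percolation series by the
finite-lattice method: theory, J. Phys. A {\bf 28}, 335 (1995).
\bibitem{DCH} H. Duminil-Copin and A. Hammond, Self-avoiding walk is
sub-ballistic, Commun. Math. Phys. {\bf 324}, 401 (2013).
\bibitem{Jensen} I. Jensen, Enumerations of lattice animals and trees,
J. Stat. Phys. {\bf 102}, 865 (2001).
\bibitem{Jensen03} I. Jensen, Counting polyominoes: a parallel implementation
for cluster computing, Lecture Notes in Comput. Sci. {\bf 2659}, 203 (2003).
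\bibitem{Klarner} D. A. Klarner, Cell growth problems, Canad. J. Math.
{\bf 19}, 851 (1967).
\bibitem{Madras} N. Madras, A rigorous bound on the critical exponent for the
number of lattice trees, animals, and polygons, J. Stat. Phys. {\bf 78}, 681
(1995).
\bibitem{Nederlof} J. Nederlof, Detecting and counting small patterns in planar
graphs in subexponential parameterized time, arXiv:1904.11285.
\bibitem{PS} G. Parisi and N. Sourlas, Critical behavior of branched polymers
and the Lee--Yang edge singularity, Phys. Rev. Lett. {\bf 46}, 871 (1981).
\bibitem{RW} B. M. I. Rands and D. J. A. Welsh, Animals, trees and renewal
sequences, IMA J. Appl. Math. {\bf 27}, 1 (1981).
\bibitem{Redelmeier} D. H. Redelmeier, Counting polyominoes: yet another
attack, Discrete Math. {\bf 36}, 191 (1981).
\bibitem{SKU} T. Shirakawa, S. Kase and R. Uehara, Counting polyominoes up to
$n=72$, arXiv:2612.10477.
\bibitem{Zbarsky} S. Zbarsky, Asymptotically faster algorithm for counting
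self-avoiding walks and self-avoiding polygons, arXiv:1903.04054.
\end{thebibliography}

\end{document}
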